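# A converse to the second moment method for directed polymers on graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cosco, Seroussi and Zeitouni gave sufficient conditions for a directed polymer on an infinite graph to be in strong, or very strong, disorder at all temperatures. We give necessary and sufficient conditions, valid on every graph. They follow from a two-sided estimate of the partition function in terms of the collisions of two walks. We extend their free energy bound to spectral dimension two, weaken its hypotheses, and prove matching lower bounds. We also prove strong disorder at all temperatures for simple random walk on every recurrent graph, and very strong disorder at all temperatures on every graph of quadratic growth. Two of their open problems are settled along the way.

## 1. Setting and previous results

We use the setting of [CSZ]. Let $S$ be an irreducible nearest-neighbour Markov chain on an infinite connected graph with vertex set $V$, with finitely many possible moves from each vertex. Write $p_m(x,y)=P_x(S_m=y)$, and let $d(x,y)$ and $B(x,r)$ denote the graph distance and its closed balls. Fix $o\in V$ and put $P=P_o$. For two independent copies $S,S'$, let
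$$N_n=\sum_{i=1}^n\mathbf 1_{\{S_i=S_i'\}},\qquad n\le\infty .$$

The environment $(\omega_z)_{z\in\mathbb N\times V}$ is i.i.d. under $\mathbb P$, with mean $0$ and variance $1$. We assume $\Lambda(\beta)=\log\mathbb Ee^{\beta\omega}<\infty$ for $\beta>0$. Put
$$\xi_z=e^{\beta\omega_z-\Lambda(\beta)},\qquad \sigma^2=\operatorname{Var}\xi_z,\qquad W_n(x)=E_x\prod_{i=1}^n\xi_{(i,S_i)},\qquad W_n=W_n(o).$$
Let $\overline F(\beta)$ and $\underline F(\beta)$ be the upper and lower limits of $n^{-1}\mathbb E\log W_n$.

By [CSZ, Propositions 1.2 and 1.8], there are thresholds $\beta_c\le\bar\beta_c$ with the following properties.

- The limit $W_\infty$ is a.s. positive for $\beta<\beta_c$ (weak disorder) and a.s. zero for $\beta>\beta_c$ (strong disorder).
- $\overline F(\beta)=0$ for $\beta<\bar\beta_c$, and $\overline F(\beta)<0$ for $\beta>\bar\beta_c$ (very strong disorder).

These are the only results on polymers that our proofs use. We write $\beta_2\le\beta_c$ for the threshold of $L^2$-boundedness of $(W_n)$.

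**Free energy.** Let $d_f>0$, $d_w>1$ and $d_s=2d_f/d_w$. Theorem 2.19 of [CSZ] assumes that some measure $\mu$ with $\inf\mu>0$ satisfies, for all $x,y$ and all $r,m\ge1$,
$$\mu\{y:d(x,y)=r\}\le Cr^{d_f-1},\qquad p_m(x,y)\le Cm^{-d_s/2}e^{-(d(x,y)^{d_w}/cm)^{1/(d_w-1)}}\mu(y).\tag{1}$$
With a further covering assumption, and for $d_s<2$, it gives $\overline F(\beta)\le-c\beta^{4/(2-d_s)}$. The case $d_s=2$ is left open [CSZ, Remark 2.20].

Kajino, Konishi and Nakashima [KKN] independently obtained this bound for reversible walks with two-sided volume estimates and $d_s<2$. They proved a matching lower bound under an additional sub-Gaussian *lower* heat kernel bound. Finer results are known on $\mathbb Z$ and $\mathbb Z^2$ [La, Na, BL]. In particular $|\overline F|\asymp e^{-\pi/\sigma^2}$ on $\mathbb Z^2$ [BCT, BN].

**Existence of a weak disorder phase.** In [CSZ], $\beta_c=0$ is proved for positive recurrent chains, under heat kernel bounds with $d_s<2$, and for graphs of quadratic growth. For recurrent reversible chains with reversing measure bounded below, only $\beta_2=0$ is proved [CSZ, Theorem 2.1]. Open problem 2 of [CSZ, §7] asks whether a recurrent reversible chain can have $\beta_c>0$ or $\beta_2>0$. Open problem 4 asks about the null recurrent biased walk on a Galton–Watson tree.

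For walks with i.i.d. increments on $\mathbb Z^d$, Junk and Lacoin [JL] proved that $\beta_c=0$ if and only if $\beta_2=0$. They also proved $\beta_c=\bar\beta_c$ under a tail assumption. Both statements fail on general graphs [CSZ]. Supercritical percolation clusters in dimension at least three have $0=\beta_c<\bar\beta_c$ [Ni, CN]. To my knowledge, no characterization of $\beta_c>0$ or of $\bar\beta_c>0$ on general graphs was known.

## 2. New results

For $t>0$ define
$$\Gamma_n(t)=\max_A\frac{P(A)^3}{E^{\otimes2}[(1+t)^{N_n};\,S\in A,\ S'\in A]},\qquad \gamma(t)=\limsup_{n\to\infty}\frac1n\log\Gamma_n(t).$$
The maximum is over events $A$ of positive probability that depend on the first $n$ steps. These quantities involve only the walk, and $(1+t)^{-n}\le\Gamma_n(t)\le1$.

**Theorem 1.** There are $c_0,\beta_0>0$, depending only on the law of $\omega$, such that for every graph and chain as above, every $n$ and every $0<\beta\le\beta_0$,
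$$\Gamma_n(5\beta^2)\ \le\ e^{\mathbb E\log W_n}\ \le\ \big(\mathbb E\sqrt{W_n}\big)^2\ \le\ \Gamma_n(c_0\beta^2)\Big(3+\log\frac1{\Gamma_n(c_0\beta^2)}\Big)^3 .$$

So the second moment method, applied to the best *deterministic* set of paths, is always sharp up to a constant factor in $\beta$ and a logarithmic correction.

**Theorem 2 (characterization).**

(a) $\beta_c>0$ if and only if there are $\varepsilon>0$ and an event $A$ with $P(A)>0$ such that
$$E^{\otimes2}[e^{\varepsilon N_\infty};\,S\in A,\ S'\in A]<\infty .$$
In particular, $\beta_c=0$ whenever two independent walks a.s. collide infinitely often.

(b) For $0<\beta\le\beta_0$ we have $\gamma(5\beta^2)\le\overline F(\beta)\le\gamma(c_0\beta^2)$. In particular, $\bar\beta_c>0$ if and only if $\gamma(t)=0$ for some $t>0$.

It follows that neither the property $\beta_c>0$ nor the property $\bar\beta_c>0$ depends on the law of the environment.

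The condition in (a) is a form of the exponential intersection tail property of [BPP]. Its sufficiency is the usual second moment argument; its necessity is new. The closest earlier result I know is due to Shamov [Sh]. For a subcritical Gaussian multiplicative chaos, he obtains polynomial moments of the kernel after an equivalent change of reference measure.

The next theorem improves [CSZ, Theorems 2.14(i) and 2.19] and the free energy bounds of [KKN]. Consider the following conditions, for all $x,y\in V$ and $r,m\ge1$.

- **(V)** $|B(x,r)|\le Cr^{d_f}$.
- **(M)** $E_x[d(x,S_m)^q]\le Cm^{q/d_w}$ for some fixed $q>d_f$.
- **(D)** $p_m(x,y)\le Cm^{-d_s/2}$.

Hypothesis (1) implies all three. Indeed, (V) and (M) follow by summing over spheres, and the case $r=1$ shows that $\mu$ is bounded, which gives (D).

**Theorem 3.** Assume (V) and (M), with $d_s\le2$.

(a) We have $\bar\beta_c=0$. For small $\beta$,
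$$\overline F(\beta)\le-c\beta^{4/(2-d_s)}\quad(d_s<2),\qquad \overline F(\beta)\le-e^{-C/\beta^2}\quad(d_s=2).$$

(b) If (D) also holds, then for small $\beta$,
$$\underline F(\beta)\ge-C\beta^{4/(2-d_s)}\quad(d_s<2),\qquad \underline F(\beta)\ge-e^{-c/\beta^2}\quad(d_s=2).$$

(c) If (V) and (M) are assumed only at $x=o$, then still $\beta_c=0$.

Part (a) uses no pointwise heat kernel bound and no covering assumption. No part uses reversibility or a lower heat kernel bound.

The next theorem answers open problems 2 and 4 of [CSZ].

**Theorem 4.**

(a) If $S$ is recurrent and reversible, with a reversing measure $\pi$ such that $\inf\pi>0$, then $\beta_c=0$. This includes simple random walk on every recurrent locally finite graph.

(b) There is a recurrent reversible chain with $\beta_2>0$. So the condition on $\pi$ cannot be dropped.

(c) Take a Galton–Watson tree with offspring mean $\lambda\in(1,\infty)$, conditioned to survive. Almost surely, the $\lambda$-biased walk on it has $\beta_c=0$.

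Finally, put $g_L(x)=\sum_{m=1}^Lp_{2m}(x,x)$.

**Theorem 5.** Let $S$ be reversible with $0<\inf\pi\le\sup\pi<\infty$, and assume (V) for some $d_f<\infty$. For each $\varepsilon>0$ there is $C_\varepsilon$ such that, for $0<\beta\le\beta_0$ and $L\in\mathbb N$,
$$\beta^2\inf_xg_L(x)\ge C_\varepsilon\ \Longrightarrow\ \overline F(\beta)\le-L^{-1-\varepsilon},$$
$$\beta^2\sup_xg_L(x)\le 1/C_\varepsilon\ \Longrightarrow\ \underline F(\beta)\ge-L^{-1}.$$
Thus uniform recurrence, meaning $\inf_xg_L(x)\to\infty$, implies $\bar\beta_c=0$.

In particular, simple random walk on any graph with $\sup_x|B(x,r)|\le Cr^2$ satisfies $\overline F(\beta)\le-e^{-C'/\beta^2}$ for small $\beta$.

The last statement covers every infinite connected subgraph of $\mathbb Z^2$, including the supercritical percolation cluster. The example of $\mathbb Z^2$ shows that it is optimal up to the value of $C'$. We do not recover the sharp constants known on $\mathbb Z$ and $\mathbb Z^2$.

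## 3. Two inequalities

Let $\delta=\mathbb E(\xi-1)_+$. By dominated convergence, as $\beta\downarrow0$,
$$\Lambda(\beta)\sim\beta^2/2,\qquad \sigma^2\sim\beta^2,\qquad \delta\sim\beta\,\mathbb E\omega_+ .$$
Put $c_0=(\mathbb E\omega_+)^2/5$. Choose $\beta_0$ so that, for $0<\beta\le\beta_0$,
$$2\sigma^2+4\Lambda(\beta)\le5\beta^2<1,\qquad c_0\beta^2\le4\delta^2/17.\tag{2}$$
From now on $0<\beta\le\beta_0$ and $t=c_0\beta^2$.

### 3.1 An upper bound from test polynomials

Let $f(u)=\sum_Ia_I\prod_{z\in I}u_z$ be a nonzero multi-affine polynomial in finitely many variables $u_z$, with $z\in\{1,\dots,n\}\times V$. Define
$$\|f\|^2=\sum_It^{-|I|}a_I^2 .$$
We identify a path with the set of sites $\{(i,S_i):1\le i\le n\}$, and write $f(S)=\sum_{I\subset S}a_I$.

**Lemma 6.** For every $x\in V$,
$$\big(\mathbb E\sqrt{W_n(x)}\big)^2\le\|f\|^2\,E_x[f(S)^{-2}].$$

Multilinear statistics of the environment are a familiar tool in change of measure arguments [La, BL]. The difficulty there is to control their fluctuations under the size-biased law. We avoid it by using all derivatives of $f$ at once.

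*Proof.* **Step 1: one variable.** Let $X$ be centred with $|X|\le1/\delta$, and put $\theta=4/\delta^2$. We claim that for Euclidean vectors $a\ne0$ and $b$,
$$\mathbb E\frac1{|a+Xb|^2+\theta|b|^2}\le\frac1{|a|^2}.\tag{3}$$
Put $M=|a|^2+\theta|b|^2$, $Y=2X\langle a,b\rangle$ and $s=\sqrt\theta\,|a||b|$. Then $|Y|\le s\le M/2$, and the denominator on the left of (3) is at least $M+Y>0$. Moreover,
$$\mathbb E\frac1{M+Y}=\mathbb E\frac{M-Y}{M^2-Y^2}\le\frac M{M^2-s^2}.$$
Since $M^2-s^2=M|a|^2+\theta^2|b|^4$, this proves (3).

**Step 2: many variables.** Label the variables of $f$ by $1,\dots,r$. Let $\eta_1,\dots,\eta_r$ be independent, with means $e_j$ and $|\eta_j-e_j|\le1/\delta$. Suppose $f(e)\ne0$. Writing $\partial_J=\prod_{j\in J}\partial_j$, define
$$H(\eta)=\sum_{J\subset\{1,\dots,r\}}\theta^{|J|}(\partial_Jf(\eta))^2 .$$
We claim that
$$\mathbb E[1/H(\eta)]\le f(e)^{-2}.\tag{4}$$
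Let $\eta^{(j)}=(\eta_1,\dots,\eta_j,e_{j+1},\dots,e_r)$ and
$$H_j=\sum_{J\subset\{1,\dots,j\}}\theta^{|J|}\big(\partial_Jf(\eta^{(j)})\big)^2 .$$
Thus $H_0=f(e)^2$ and $H_r=H(\eta)$. Consider the vectors, indexed by $J\subset\{1,\dots,j-1\}$,
$$a=\big(\theta^{|J|/2}\partial_Jf(\eta^{(j-1)})\big)_J,\qquad b=\big(\theta^{|J|/2}\partial_j\partial_Jf(\eta^{(j-1)})\big)_J .$$
Because $f$ is affine in its $j$th variable,
$$H_{j-1}=|a|^2,\qquad H_j=|a+(\eta_j-e_j)b|^2+\theta|b|^2 .$$
By induction all $H_j$ are positive. Applying (3) conditionally on $\eta_1,\dots,\eta_{j-1}$ gives $\mathbb E[1/H_j]\le\mathbb E[1/H_{j-1}]$. This proves (4).

**Step 3: change of measure.** Take
$$\eta_z=\delta^{-1}\big(\mathbf 1_{\{\xi_z>1\}}-\mathbb P(\xi_z>1)\big),\qquad H=H(\eta).$$
Under $\mathbb P$ these variables are independent and centred, with variance $v\le1/(4\delta^2)$. Distinct monomials are orthogonal, so by (2),
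$$\mathbb EH=\sum_J\theta^{|J|}\sum_{I\supset J}a_I^2v^{|I|-|J|}=\sum_Ia_I^2(\theta+v)^{|I|}\le\|f\|^2 .$$

We may assume $f(S)\ne0$ a.s., since otherwise there is nothing to prove. For a fixed path let $d\mathbb P^S=\prod_{z\in S}\xi_z\,d\mathbb P$. Under $\mathbb P^S$ the $\eta_z$ are independent. Their means are $\mathbf 1_{\{z\in S\}}$, because $\mathbb E[\xi_z\eta_z]=1$. Each takes two values at distance $1/\delta$, so it lies within $1/\delta$ of its mean. Hence (4) gives $\mathbb E^S[1/H]\le f(S)^{-2}$. By Cauchy–Schwarz,
$$\big(\mathbb E\sqrt{W_n(x)}\big)^2\le\mathbb EH\cdot\mathbb E[W_n(x)/H]=\mathbb EH\cdot E_x\mathbb E^S[1/H]\le\|f\|^2E_x[f(S)^{-2}].\qquad\square$$

### 3.2 A lower bound

The next lemma rests on a reverse hypercontractive inequality in the spirit of [Bo, MOS], with the standard tensorization argument.

**Lemma 7.** For every $x$ and every path event $A$ with $P_x(A)>0$,
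$$e^{\mathbb E\log W_n(x)}\ge\frac{P_x(A)^3}{E_x^{\otimes2}[(1+5\beta^2)^{N_n};\,S\in A,\ S'\in A]} .$$

*Proof.* Let $s=\sqrt5\,\beta<1$, and let the $\zeta_z$ be i.i.d. uniform on $\{1-s,1+s\}$. For positive $X$ write $\|X\|_0=e^{\mathbb E\log X}$. We first show that every nonzero multi-affine polynomial $G$ with nonnegative coefficients satisfies
$$\big\|\sqrt{G(\xi)}\big\|_0\ge\mathbb E\sqrt{G(\zeta)}.\tag{5}$$

For one variable, we may assume by scaling that $G(u)=1+q(u-1)$ with $q\in[0,1]$. The function
$$\psi(y)=\frac{y-\log(1+y)}{y^2}=\int_0^1\frac{r\,dr}{1+ry},\qquad y>-1,$$
is positive and decreasing, with $\psi(0)=1/2$. Hence $\psi(qy)\le1/2+\psi(y)$. Take $y=\xi-1$ and use $\mathbb E[y^2\psi(y)]=-\mathbb E\log\xi=\Lambda(\beta)$. By (2),
$$\mathbb E\log G(\xi)=-q^2\,\mathbb E[y^2\psi(qy)]\ge-q^2\big(\sigma^2/2+\Lambda(\beta)\big)\ge-q^2s^2/4 .$$
On the other hand,
$$\big(\mathbb E\sqrt{G(\zeta)}\big)^2=\tfrac12\big(1+\sqrt{1-q^2s^2}\big)\le e^{-q^2s^2/4}.$$
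This proves (5) for one variable.

The functional $\|\cdot\|_0$ is homogeneous. It is also superadditive: Jensen's inequality gives $\|X\|_0/\|X+Y\|_0\le\mathbb E[X/(X+Y)]$, and we add the same inequality for $Y$. Write $\xi=(\xi_1,\xi')$ and $\zeta=(\zeta_1,\zeta')$. Induction on the number of variables, superadditivity and the one-variable case give, in turn,
$$\big\|\sqrt{G(\xi)}\big\|_0\ge\Big\|\mathbb E_{\zeta'}\sqrt{G(\xi_1,\zeta')}\Big\|_{0,\xi_1}\ge\mathbb E_{\zeta'}\Big\|\sqrt{G(\xi_1,\zeta')}\Big\|_{0,\xi_1}\ge\mathbb E\sqrt{G(\zeta)} .$$
This proves (5).

Apply (5) to $G(u)=E_x\prod_{i\le n}u_{(i,S_i)}$. We have $G(\zeta)\ge Z:=E_x[\mathbf 1_A\prod_{i\le n}\zeta_{(i,S_i)}]$. Hölder's inequality gives $(\mathbb E\sqrt Z)^2\ge(\mathbb EZ)^3/\mathbb EZ^2$. Here $\mathbb EZ=P_x(A)$, and $\mathbb EZ^2$ is the denominator in the statement. $\square$

## 4. Proofs of Theorems 1 and 2

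**Proof of Theorem 1.** The first inequality is Lemma 7 and the second is Jensen's inequality. We prove the third.

For a function $h\ge0$ of the path, set
$$\mathcal E_n(h)=E^{\otimes2}[h(S)h(S')(1+t)^{N_n}]=\sum_It^{|I|}E[h;\,I\subset S]^2\ \ge\ (Eh)^2 .$$
Consider nonzero $h\ge0$ on the finite set of $n$-step paths of positive probability. By compactness, the scale-invariant ratio $(Eh^{2/3})^3/\mathcal E_n(h)$ has a maximizer $h$. It is strictly positive: raising a zero value to $\varepsilon$ increases the numerator by order $\varepsilon^{2/3}$ and the denominator by $O(\varepsilon)$.

Normalize so that $\mathcal E_n(h)=1$, and put $M=Eh^{2/3}$. Let $f$ have coefficients $a_I=t^{|I|}E[h;I\subset S]$. Then $\|f\|^2=\mathcal E_n(h)=1$, and for each path $s$,
$$f(s)=E\big[h(S')(1+t)^{N_n(s,S')}\big].$$
The derivative of the logarithm of the ratio with respect to $h(s)$ is $2P(s)\big(h(s)^{-1/3}/M-f(s)\big)$. It vanishes, so $f=h^{-1/3}/M$ on paths. Lemma 6 gives
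$$\big(\mathbb E\sqrt{W_n}\big)^2\le M^2Eh^{2/3}=M^3 .$$

It remains to bound $M$. Write $\Gamma=\Gamma_n(t)$. We have $\mathcal E_n(\mathbf 1_{\{h>u\}})\le u^{-2}$ and $Eh\le1$. Therefore
$$P(h>u)\le\min\{1,\ \Gamma^{1/3}u^{-2/3},\ u^{-1}\}.$$
Use these three bounds on $(0,\Gamma^{1/2})$, $(\Gamma^{1/2},\Gamma^{-1})$ and $(\Gamma^{-1},\infty)$ respectively:
$$M=\frac23\int_0^\infty u^{-1/3}P(h>u)\,du\le\Gamma^{1/3}\Big(1+\log\frac1\Gamma+2\Big).\qquad\square$$

**Proof of Theorem 2.** Part (b) follows from Theorem 1 by taking logarithms, because $\log(1/\Gamma_n(t))=O(n)$.

For (a), suppose first that $A$ and $\varepsilon$ exist, and let $5\beta^2\le\varepsilon$. Lemma 7 gives $\inf_n\mathbb E\sqrt{W_n}>0$. The sequence $\sqrt{W_n}$ is bounded in $L^2$, so $\mathbb E\sqrt{W_\infty}>0$. Hence $\beta_c>0$.

Conversely, suppose $\beta_c>0$ and take $\beta<\beta_c$. Then $\mathbb E\sqrt{W_n}\ge\mathbb E\sqrt{W_\infty}>0$. By Theorem 1 there is $a>0$ with $\Gamma_n(t)\ge a$ for all $n$. The maximizing events $A_n$ therefore satisfy
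$$P(A_n)\ge a,\qquad \mathcal E_n(\mathbf 1_{A_n})\le1/a .$$
Along a subsequence, $\mathbf 1_{A_n}$ converges weakly in $L^2(P)$ to some $h$ with $0\le h\le1$ and $Eh\ge a$.

Fix $m$. The quantity $\mathcal E_m(h)$ is a continuous function of the integrals of $h$ over finitely many cylinders. Also $\mathcal E_m(\mathbf 1_{A_n})\le1/a$ for $n\ge m$. Hence $\mathcal E_m(h)\le1/a$.

The event $A=\{h>a/2\}$ has positive probability. By monotone convergence,
$$E^{\otimes2}[(1+t)^{N_\infty};\,S\in A,\ S'\in A]\le4/a^3.\qquad\square$$

We record a consequence. If $\beta_c>0$, then some event $A$ with $P(A)>0$ satisfies
$$\sum_{m\ge1}\sum_yP(A,\,S_m=y)^2=E^{\otimes2}[N_\infty;\,S\in A,\ S'\in A]<\infty.\tag{6}$$

## 5. Free energy bounds: proof of Theorem 3

Let $K_m(x,y)\ge0$, for $1\le m\le L$, be kernels that vanish when $p_m(x,y)=0$. For a starting time $s\ge0$ and a vertex $y_0$, define the *chain polynomial*
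$$f_k^{s,y_0}(u)=\sum_{m_1,\dots,m_k=1}^L\ \sum_{y_1,\dots,y_k}\ \prod_{i=1}^kK_{m_i}(y_{i-1},y_i)\,u_{(s+m_1+\dots+m_i,\;y_i)} .$$
It involves only times in $(s,s+kL]$. Different terms give different monomials, so
$$\|f_k^{s,y_0}\|^2\le\Big(t^{-1}\sup_x\sum_{m,y}K_m(x,y)^2\Big)^k.\tag{7}$$

Define
$$v_m=\sup_x\Big(\sum_y\sqrt{p_m(x,y)}\Big)^2,\qquad R_L=\sum_{m=1}^L\frac1{v_m},\qquad U_L=\sup_x\sum_{m=1}^L\sum_yp_m(x,y)^2 .$$

**Proposition 8.** For every chain and every $L\in\mathbb N$ the following hold.

(i) If $v_1,\dots,v_L$ are finite, then $\overline F(\beta)\le-L^{-1}\log(c_0\beta^2R_L)$.

(ii) If $10\beta^2U_L\le1$, then $\underline F(\beta)\ge-L^{-1}\log2$.

*Proof.* (i) Put $w_m=1/(v_mR_L)$ and $\varphi_m(x,y)=(v_mp_m(x,y))^{1/4}$. Then
$$\sum_{m\le L}w_m=1,\qquad\sum_y\varphi_m(x,y)^2\le v_m,\qquad E_x[\varphi_m(x,S_m)^{-2}]\le1 .$$
Take $K_m=w_m\varphi_m$, $k=\lfloor n/L\rfloor$ and $f=f_k^{0,o}$. Since $\sum_mw_m^2v_m=1/R_L$, (7) gives $\|f\|^2\le(tR_L)^{-k}$.

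With $\tau_i=m_1+\dots+m_i$,
$$f(S)=\sum_{m_1,\dots,m_k}\Big(\prod_iw_{m_i}\Big)\prod_i\varphi_{m_i}(S_{\tau_{i-1}},S_{\tau_i}).$$
This is a convex combination. Convexity of $y\mapsto y^{-2}$ and the Markov property give $E[f(S)^{-2}]\le1$. By Lemma 6,
$$\mathbb E\log W_n\le2\log\mathbb E\sqrt{W_n}\le-\lfloor n/L\rfloor\log(tR_L).$$

(ii) Let $a>0$. Expanding $\prod_i(1+a\mathbf 1_{\{S_i=S_i'\}})$ and using the Markov property gives
$$E_x^{\otimes2}(1+a)^{N_m}\le\sum_{j\ge0}(aU_L)^j\qquad(m\le L).\tag{8}$$
Lemma 7, with $A$ the whole path space, now yields $\mathbb E\log W_m(x)\ge-\log2$ for all $x$ and all $m\le L$.

The ratio $W_{n+m}/W_n$ is an average of time-shifted copies of the $W_m(x)$. The weights depend only on the environment up to time $n$, so they are independent of these copies. Concavity of the logarithm gives $\mathbb E\log W_{n+m}\ge\mathbb E\log W_n-\log2$. Iterating proves (ii). $\square$

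**Proof of Theorem 3.** Let $r=m^{1/d_w}$. By Cauchy–Schwarz,
$$\Big(\sum_y\sqrt{p_m(x,y)}\Big)^2\le E_x\Big[\Big(1+\frac{d(x,S_m)}r\Big)^q\Big]\sum_y\Big(1+\frac{d(x,y)}r\Big)^{-q}\le Cm^{d_s/2}.\tag{9}$$
Here (M) bounds the first factor by a constant. Summing over dyadic annuli, (V) and $q>d_f$ bound the second by $Cr^{d_f}=Cm^{d_s/2}$.

(a) By (9), $R_L\ge cL^{1-d_s/2}$ if $d_s<2$, and $R_L\ge c\log L$ if $d_s=2$. Take $L=\lceil C\beta^{-4/(2-d_s)}\rceil$ or $L=\lceil e^{C/\beta^2}\rceil$ respectively, with $C$ large. Then $c_0\beta^2R_L\ge e$, and Proposition 8(i) gives $\overline F\le-1/L$.

(b) By (D), $U_L\le C\sum_{m\le L}m^{-d_s/2}$. Apply Proposition 8(ii) with $L=\lfloor c\beta^{-4/(2-d_s)}\rfloor$ or $L=\lfloor e^{c/\beta^2}\rfloor$, with $c$ small.

(c) Let $P(A)>0$ and $a_m(y)=P(A,S_m=y)\le p_m(o,y)$. By Hölder's inequality and (9) at $x=o$,
$$P(A)^3\le\Big(\sum_y\sqrt{a_m(y)}\Big)^2\sum_ya_m(y)^2\le Cm\sum_ya_m(y)^2 .$$
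So the series in (6) diverges for every such $A$, and $\beta_c=0$. $\square$

## 6. Reversible walks

In this section $S$ is reversible with respect to $\pi$. We use the kernels and the random variable
$$K_m(x,y)=\frac{p_m(y,x)}{g_L(x)}\quad(1\le m\le L),\qquad Y_L=\sum_{m=1}^LK_m(S_0,S_m).$$
By the spectral theorem, $p_{2j+1}(x,x)\le p_{2j}(x,x)$. In particular, recurrence is equivalent to $g_L(x)\to\infty$.

**Lemma 9.** If $g_L(x)\ge1$, then
$$\sum_{m,y}K_m(x,y)^2\le\frac{\pi(x)}{g_L(x)\inf\pi},\qquad E_xY_L=1,\qquad E_xY_L^2\le8 .$$

*Proof.* The first two claims follow from the identities
$$p_m(y,x)=\frac{\pi(x)}{\pi(y)}\,p_m(x,y),\qquad \sum_yp_m(x,y)p_m(y,x)=p_{2m}(x,x).$$
For the third, note that
$$E_x\Big[\sum_{l=m}^Lp_l(S_l,x)\,\Big|\,S_m=y\Big]=\sum_{l=m}^Lp_{2l-m}(y,x)\le\sum_{j=0}^{2L}p_j(y,x)\le\sum_{j=0}^{2L}p_j(x,x).$$
The last step is the strong Markov property at the hitting time of $x$. The final sum is at most $2(1+g_L(x))\le4g_L(x)$. Since $Y_L^2\le2\sum_{m\le l}K_m(x,S_m)K_l(x,S_l)$, we get $E_xY_L^2\le8E_xY_L=8$. $\square$

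We also need a standard variational bound. Let $\mathsf P$ be the transition operator on $\ell^2(\pi)$, and let
$$\mathcal D(\phi)=\langle\phi,(I-\mathsf P)\phi\rangle_\pi=\sum_{\{y,z\}}\pi(y)p_1(y,z)(\phi(y)-\phi(z))^2 .$$

**Lemma 10.** If $\phi$ has finite support and $\phi(x)=1$, then
$$1+g_L(x)\ge\frac{\pi(x)}{2\mathcal D(\phi)+\|\phi\|_\pi^2/L}.$$

*Proof.* For $s\in[-1,1]$, the sum $\Sigma=\sum_{m=0}^{L-1}s^{2m}$ satisfies $(1-s^2)\Sigma=1-s^{2L}$ and $\Sigma/L\ge s^{2L}$. Since $1-s^2\le2(1-s)$, we get $\Sigma\ge(2(1-s)+1/L)^{-1}$. Put $Q=2(I-\mathsf P)+I/L$. The spectral theorem and Cauchy–Schwarz give
$$\pi(x)(1+g_L(x))\ge\langle\mathbf 1_x,Q^{-1}\mathbf 1_x\rangle_\pi\ge\frac{\pi(x)^2}{\langle\phi,Q\phi\rangle_\pi}.\qquad\square$$

### Proof of Theorem 4

**(a)** Write $g_L=g_L(o)$, which tends to infinity. By Lemma 9, a subsequence of $(Y_L)$ converges weakly in $L^2(P)$ to some $Y$. We claim that $Y\ge1$ a.s.

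Fix $j\ge1$. For $L\ge j$,
$$E[Y_L\mid S_0,\dots,S_j]\ge\frac1{g_L}\sum_{i=0}^{L-j}p_{j+2i}(S_j,o)=\sum_wp_j(S_j,w)\,\frac1{g_L}\sum_{i=0}^{L-j}p_{2i}(w,o).$$
Every $w$ that contributes has $p_{2j}(o,w)>0$. The state $o$ is recurrent for the two-step chain $(S_{2i})$. So this chain, started at $w$, hits $o$ after an a.s. finite number $\tau$ of steps. By the strong Markov property,
$$\frac1{g_L}\sum_{i=0}^{L-j}p_{2i}(w,o)\ge E_w\Big(1-\frac{j+\tau}{g_L}\Big)_+\longrightarrow1\qquad(L\to\infty).$$
There are finitely many $j$-step paths, so weak convergence gives $E[Y\mid S_0,\dots,S_j]\ge1$. Letting $j\to\infty$ proves the claim.

Suppose $\beta_c>0$, and take $A$ as in (6). By Cauchy–Schwarz and Lemma 9,
$$E[Y_L;A]=\sum_{m\le L}\sum_yK_m(o,y)P(A,S_m=y)\le Cg_L^{-1/2}\longrightarrow0 .$$
This contradicts $E[Y;A]\ge P(A)>0$.

**(b)** Replace each $u\in\mathbb Z^2$ by $n_u=2^{|u|_1}$ copies, and join all copies of neighbouring points. The chain takes a simple random walk step in $\mathbb Z^2$ and chooses a uniform copy of the new point. It is irreducible and locally finite. It is reversible, with weight $1/n_u$ on each copy of $u$. It is recurrent because $n_0=1$.

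The planar walk has $m$-step transition probabilities at most $C/m$. Hence
$$\sup_x\sum_yp_m(x,y)^2\le\frac{C^2}{m^2}\sum_{u\in\mathbb Z^2}\frac1{n_u},$$
and $\sup_LU_L<\infty$. By (8), $\mathbb EW_n^2=E^{\otimes2}(1+\sigma^2)^{N_n}$ is bounded in $n$ for small $\beta$.

**(c)** The $\lambda$-biased walk is the reversible walk with conductance $\lambda^{-j}$ on the edges between generations $j-1$ and $j$. Let $o$ be the root, let $\pi(y)$ be the total conductance at $y$, and let $Z_j$ be the size of generation $j$. Since $Z_j\lambda^{-j}$ is a nonnegative martingale, $Z^*=\sup_jZ_j\lambda^{-j}$ is a.s. finite.

For $r\in\mathbb N$ take $\phi(y)=(1-d(o,y)/r)_+$. Then $\mathcal D(\phi)\le Z^*/r$ and $\|\phi\|_\pi^2\le2Z^*r$. Lemma 10 with $L=r^2$ gives
$$1+g_{r^2}(o)\ge\frac{\pi(o)\,r}{4Z^*} .$$
The first $L$ terms of a square-summable sequence have sum $o(\sqrt L)$. Therefore $\sum_mp_{2m}(o,o)^2=\infty$. So $(o,o)$ is a recurrent state of the chain $(S,S')$, and $N_\infty=\infty$ a.s. Theorem 2(a) gives $\beta_c=0$. $\square$

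### Proof of Theorem 5

Let $\rho=\sup\pi/\inf\pi$. By reversibility $U_L\le\rho\sup_xg_L(x)$, so the second implication follows from Proposition 8(ii).

For the first implication we repeat an unlikely but very favourable event many times, an idea from [JL]. We then use a finite-volume argument as in [CV].

Assume $\beta^2\inf_xg_L(x)\ge C_\varepsilon$, where $C_\varepsilon$ will be taken large. Then $L\ge g_L(x)\ge C_\varepsilon$. Set
$$k=\lfloor\varepsilon\log_{256}L\rfloor,\qquad T=128^kkL\le L^{1+\varepsilon}.$$
We can make $k$ as large as we wish by increasing $C_\varepsilon$. Since $L<256^{(k+1)/\varepsilon}$, we have $\sup_x|B(x,T)|\le b^k$ for some $b\ge1$ that depends only on $\varepsilon$ and the constants in (V).

**Step 1: one trial.** Form the chain polynomials with the kernels $K_m$ of this section. We claim that for every $y$,
$$P_y\big(f_k^{0,y}(S)\ge2^{-k-1}\big)\ge64^{-k}.\tag{10}$$
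Let $\kappa_m(S)=K_m(S_0,S_m)$ if $\sum_{l\le m}K_l(S_0,S_l)\le16$, and $\kappa_m(S)=0$ otherwise. Then $\kappa_m$ depends only on $S_0,\dots,S_m$, and $\sum_m\kappa_m\le16$. By Lemma 9,
$$E_y\sum_m\kappa_m\ge E_y[Y_L;\,Y_L\le16]\ge1-\tfrac8{16}=\tfrac12 .$$
Define $X_0=1$ and $X_j(S)=\sum_{m\le L}\kappa_m(S)X_{j-1}(S_{m+\cdot})$. Induction and the Markov property give
$$X_k\le f_k^{0,S_0}(S),\qquad X_k\le16^k,\qquad E_yX_k\ge2^{-k}.$$
Hence $P_y(X_k\ge2^{-k-1})\ge2^{-k-1}16^{-k}\ge64^{-k}$. This proves (10).

**Step 2: many trials.** Fix $x$ and put
$$f=1+(4b)^k\sum_{0\le i<128^k}\ \sum_{y\in B(x,T)}f_k^{ikL,\,y}.$$
This polynomial involves only times up to $T$. By the triangle inequality, (7) and Lemma 9,
$$\|f\|\le1+(512b^2)^k\Big(\frac\rho{c_0C_\varepsilon}\Big)^{k/2}\le2$$
when $C_\varepsilon$ is large.

All coefficients of $f$ are nonnegative, so $f(S)\ge1$. If $f_k^{ikL,S_{ikL}}(S)\ge2^{-k-1}$ for some $i<128^k$, then $f(S)\ge(2b)^k/2$. By (10) and the Markov property, the $P_x$-probability that there is no such $i$ is at most $(1-64^{-k})^{128^k}\le e^{-2^k}$.

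Let $s_n=\sup_x\mathbb E\sqrt{W_n(x)}$, so that $s_n\le1$. Lemma 6 gives
$$s_T^2\le4\big(4(2b)^{-2k}+e^{-2^k}\big).$$
Thus $b^ks_T\le e^{-1}$ when $C_\varepsilon$, and hence $k$, is large.

**Step 3: iteration.** Decompose $W_{T+n}(x)$ according to the value $y\in B(x,T)$ of $S_T$. Each term is at most $W_T(x)$ times an independent copy of $W_n(y)$. Subadditivity of the square root gives
$$s_{T+n}\le b^ks_Ts_n\le e^{-1}s_n .$$
Therefore $\overline F(\beta)\le-2/T\le-L^{-1-\varepsilon}$.

**Step 4: quadratic growth.** Suppose $\sup_x|B(x,r)|\le Cr^2$. The degrees are bounded, so simple random walk satisfies the hypotheses above with $\pi=\deg$. For large $L$ take $r=L^{1/4}$ and
$$\phi(y)=\Big(1-\frac{\log(1+d(x,y))}{\log r}\Big)_+ .$$
Then $\|\phi\|_\pi^2\le C\sqrt L$. Summing over dyadic annuli gives
$$\mathcal D(\phi)\le\frac C{(\log r)^2}\sum_{y\in B(x,r)}\frac1{(1+d(x,y))^2}\le\frac{C}{\log r}.$$
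By Lemma 10, $\inf_xg_L(x)\ge c\log L$ for large $L$. Apply the first implication with $\varepsilon=1$ and $L=\lceil e^{C/\beta^2}\rceil$, with $C$ large. $\square$
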